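\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{subsection}

\newcommand\cu{\underline{C}}
\newcommand\au{\underline{A}}
\newcommand\bu{\underline{B}}
\newcommand\hw{{\underline{Hw}}}
\newcommand\z{{\mathbb{Z}}}
\newcommand\ce{\mathcal{E}}
\newcommand\cf{\mathcal{F}}
\newcommand\cg{\mathcal{G}}
\newcommand\cp{\mathcal{P}}
\newcommand\cx{\mathcal{X}}
\newcommand\cy{\mathcal{Y}}
\newcommand\uu{\mathcal{U}}
\newcommand\vv{\mathcal{V}}
\DeclareMathOperator\id{id}
\DeclareMathOperator\obj{Obj}
\DeclareMathOperator\co{Cone}
\DeclareMathOperator\kar{Kar}
\DeclareMathOperator\ke{Ker}
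\DeclareMathOperator\cok{Coker}

\begin{document}

\title{On killing weights modulo two-term objects, and weight Postnikov towers with prescribed terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cu$ be a triangulated category with a weight structure. By a theorem of Bondarko, the weight complex $t(M)$ detects whether an object $M$ has no weights in a given range. We replace ``has no weights'' by ``is built out of $\cp$, up to a retract''. Here $\cp$ is an arbitrary class of objects each of which is concentrated in two adjacent weights; Bondarko's theorem corresponds to $\cp=\emptyset$. The result extends to morphisms: $g$ factors through an object built out of $\cp$ in a range $J$ if and only if it is a composition of morphisms $g_i$, $i\in J$, each subject to a condition on $t(g_i)$ in a single degree. The range may be infinite if $\cu$ has countable products and coproducts. In particular, in every $\cu$ a morphism killing weights $m,\dots,n$ factors through an object without these weights, contrary to an expectation of Bondarko and Vostokov.

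For any sequence of retraction-closed additive subcategories $\bu_i$ of the heart whose neighbouring members are comparable, we also determine when $M$ itself has a weight Postnikov tower with terms in the $\bu_i$. The answer involves obstructions in $K_0$ and requires no assumptions on $\cu$ or $M$. Examples show that none of the restrictions in these theorems can be dropped; in particular, the first one fails for objects occupying three adjacent weights.
\end{abstract}

\tableofcontents

\section*{Introduction}

A weight structure $w$ on a triangulated category $\cu$ (see \cite{bws} and \cite{pau}) allows one to treat objects of $\cu$ as cell complexes. The cells are shifts of objects of an additive category $\hw$, the heart of $w$. The cells of an object $M$ are arranged into a weight Postnikov tower, and they form a complex $t(M)=(t_i(M))$ over $\hw$, called a weight complex of $M$. This complex forgets all the higher attaching maps, so it is natural to ask which properties of $M$ it still detects.

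The main results of M.~Bondarko's paper \cite{bkw} (see also its later version \cite{bkwn}) treat the absence of cells. He defines morphisms {\it killing weights $m,\dots,n$}, and proves that $t(M)$ detects whether $\id_M$ has this property. If $\hw$ is Karoubian, the latter is equivalent to $M$ being an extension of an object of weights $\ge n+1$ by one of weights $\le m-1$; such {\it decompositions avoiding weights} were introduced by J.~Wildeshaus \cite{wild}. Passing to infinite ranges gives the conservativity of $t$ up to degenerate objects and a converse to the stable Hurewicz theorem. These are Theorem 2.2.1, Proposition 2.3.1, Theorem 2.3.4, and Proposition 3.1.3 of \cite{bkw}. For morphisms less was known. Bondarko and Vostokov proved that a morphism killing weights $m,\dots,n$ factors through an object without these weights if there is a $t$-structure adjacent to $w$. They suspected that this fails in general, and proposed finite spectra as a test case; see Theorem 3.1.1(3) and Remark 2.2.5 of \cite{bv}.

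In this paper we prescribe the cells instead of forbidding them. Let $\cp$ be any class of {\it two-term} objects, that is, of shifts of cones of $\hw$-morphisms. We do not assume that $\cp$ is stable under shifts. Our first main result, Theorem \ref{tmain}, concerns an interval $J\subset\z$ and an arbitrary morphism $g$. It says that {\it $g$ factors through an object that is built out of $\cp$ in the range $J$ if and only if $g$ is a composition of morphisms $g_i$, $i\in J$, such that $g_i$ kills weight $i$ modulo $\cp$}. The last condition is one on the chain map $t(g_i)$ in degree $i$. For a finite $J$ there are no assumptions on $\cu$. For an infinite $J$ we need countable products or coproducts in $\cu$, but no compatibility of these with $w$.

One consequence is that a bounded object $M$ can be obtained from $\cp$ by extensions and retracts if and only if $t(M)$ can be so obtained from the corresponding two-term complexes. The case $\cp=\emptyset$ shows that the factorization property considered in \cite{bv} holds in every $\cu$. It also gives a version of the conservativity theorem for morphisms.

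Our second main result, Theorem \ref{ttower}, removes retracts, products, and coproducts when the cells are taken from subcategories of the heart. Let $\bu_i\subset\hw$, $i\in\z$, be retraction-closed additive subcategories such that any two neighbouring ones are comparable. We prove that {\it $M$ has a weight Postnikov tower with $t_i(M)\in\bu_i$ for all $i$ if and only if, for each $i$, the complex $t(M)$ is contractible in degree $i$ modulo $\bu_i$ and a certain class $o_i(M)\in \widetilde K_0(\hw/\bu_i)$ vanishes}. For $\bu_i\in\{0,\hw\}$ this gives Bondarko's theorems for an arbitrary set of weights, with the Karoubian hypothesis replaced by a necessary and sufficient condition. As an application, Bredon cohomology determines which isotropy groups are needed for the cells of a $G$-spectrum in each dimension.

Some related statements were known. For bounded objects and shift-stable $\cp$, the detection statement can be deduced from the theory of weight-exact localizations of Bondarko and Sosnilo \cite{bsloc}. In \cite{bscwh} the same authors characterize the geometric motives whose weight complexes have terms of prescribed effectivity, varying monotonically with the degree. The classes $o_i(M)$ are modelled on Wall's finiteness obstruction \cite{wall}; for $\bu_i=0$ they are analogues of Hausmann's cell-dispensability obstruction for spaces \cite{hau}.

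The paper is organized as follows. In \S\ref{sprel} we fix notation and collect the facts that we use. In \S\ref{smain} we prove the first main theorem. In \S\ref{stow} we prove the second one, and then show by examples that the restrictions in both theorems are needed.

\section{Notation and preliminaries}\label{sprel}

In \S\ref{snot} we list our conventions and prove two lemmas on general triangulated categories. In \S\ref{sws} we recall what we need about weight structures; nothing there is new.

\subsection{Conventions and two lemmas}\label{snot}

Throughout, $\cu$ is a triangulated category. Enlarging the universe if necessary, we regard it as small. The symbol $\au$ denotes an abelian category, on whose size we put no restriction. The idempotent completion of an additive category $\bu$ is denoted by $\kar(\bu)$, and $\bu$ is {\it Karoubian} if all its idempotents split.

We write $X\perp Y$ if $\cu(X,Y)=0$, and similarly for classes of objects. For classes $\cx$ and $\cy$, the class $\cx*\cy$ consists of all $E$ that fit into a distinguished triangle $X\to E\to Y\to X[1]$ with $X\in\cx$ and $Y\in\cy$. This operation is associative \cite[Lemme 1.3.10]{bbd}. A class $\cx$ is {\it extension-closed} if $0\in\cx$ and $\cx*\cx\subset\cx$. The {\it envelope} of a class is the smallest extension-closed and retraction-closed class containing it. An {\it interval} is a non-empty, possibly infinite, set of consecutive integers.

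\begin{lem}\label{lpull}
Let $X\xrightarrow{x}E\xrightarrow{y}Y\xrightarrow{\delta}X[1]$ be a distinguished triangle, and let $u:K\to E$ be a morphism such that $yu$ factors through an object $Y'$. Then there exist a distinguished triangle $X\xrightarrow{x'}E'\to Y'\to X[1]$ and morphisms $p:E'\to E$ and $u':K\to E'$ with $px'=x$ and $pu'=u$.
\end{lem}
\begin{proof}
Write $yu=qv$, where $q:Y'\to Y$. Choose a distinguished triangle $X\xrightarrow{x'}E'\xrightarrow{y'}Y'\xrightarrow{\delta q}X[1]$ and a morphism $p$ with $px'=x$ and $yp=qy'$. Since $\delta qv=0$, we have $v=y'u_0$ for some $u_0$. Then $y(u-pu_0)=0$, so $u-pu_0=xc$ for some $c$. Put $u'=u_0+x'c$.
\end{proof}

The next lemma is a version for morphisms of the Nullstellensatz of \cite{bsnull}. It is close to Krause's description of the ideals annihilated by cohomological functors \cite{kra}.

\begin{lem}\label{lnull}
If $\cx\subset\obj\cu$ is extension-closed, then there is a homological functor $H:\cu\to\au$ such that $H(g)=0$ if and only if $g$ factors through an element of $\cx$.
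\end{lem}
\begin{proof}
Call an additive functor $\Psi:\cu^{op}\to Ab$ {\it effaceable} if for every $M$ and every $\xi\in\Psi(M)$ there is $a:M'\to M$ with $\co(a)\in\cx$ and $\Psi(a)(\xi)=0$. By the octahedral axiom, morphisms with cones in $\cx$ are closed under composition. Hence effaceable functors form a Serre subcategory of the category of all additive functors $\cu^{op}\to Ab$. Let $\au$ be the quotient category, and let $H(M)$ be the image of $\cu(-,M)$ in it. This functor is homological.

If $E\in\cx$, then any $\xi:M\to E$ vanishes on $\co(\xi)[-1]\to M$, and the cone of the latter morphism is $E$. Thus $H(E)=0$. Conversely, if $H(g)=0$ then the image of $\cu(-,g)$ is effaceable. So $ga=0$ for some $a$ with $\co(a)\in\cx$, and $g$ factors through $\co(a)$.
\end{proof}

\subsection{On weight structures, weight complexes, and pure functors}\label{sws}

A {\it weight structure} $w$ on $\cu$ consists of retraction-closed classes $\cu_{w\le0}$ and $\cu_{w\ge0}$ whose shifts $\cu_{w\le i}=\cu_{w\le0}[i]$ and $\cu_{w\ge i}=\cu_{w\ge0}[i]$ satisfy
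$$\cu_{w\le0}\subset\cu_{w\le1},\quad \cu_{w\ge1}\subset\cu_{w\ge0},\quad \cu_{w\le0}\perp\cu_{w\ge1},\quad \cu_{w\le0}*\cu_{w\ge1}=\obj\cu.$$
From now on we fix such a $w$. We put $\cu_{[m,n]}=\cu_{w\ge m}\cap\cu_{w\le n}$ and call the elements of these classes {\it bounded}. The {\it heart} $\hw$ is the full subcategory on $\cu_{[0,0]}$. An {\it $i$-weight decomposition} of $M$ is any distinguished triangle $w_{\le i}M\to M\to w_{\ge i+1}M$ whose outer terms lie in $\cu_{w\le i}$ and $\cu_{w\ge i+1}$, respectively. The following facts are standard; see \cite[Proposition 1.2.4]{bwcp}.

\begin{pr}\label{pbw}
\begin{enumerate}
\item Interchanging $\cu_{w\le0}$ and $\cu_{w\ge0}$ gives a weight structure on $\cu^{op}$.
\item\label{iort} An object $Y$ belongs to $\cu_{w\ge i+1}$ if and only if $\cu_{w\le i}\perp Y$, and dually. In particular, $\cu_{w\le i}$ and $\cu_{w\ge i}$ are extension-closed.
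\item\label{ifun} Every morphism extends to a morphism between any $i$-weight decompositions of its source and target.
\item\label{ifact} If $Y\in\cu_{w\ge0}$, then $w_{\le0}Y$ lies in $\hw$, and every morphism from an element of $\cu_{w\le0}$ to $Y$ factors through $w_{\le0}Y\to Y$.
\end{enumerate}
\end{pr}

Choose an $(i-1)$-weight decomposition $X_i\to M\to Y_i$ for every $i\in\z$. There are unique morphisms $a_i:X_i\to X_{i+1}$ over $M$, and $\co(a_i)=t_i(M)[i]$ for an object $t_i(M)$ of $\hw$. These data form a {\it weight Postnikov tower} of $M$, and we call the $t_i(M)$ its {\it terms}. The compositions $t_{i+1}(M)[i]\to X_{i+1}\to t_i(M)[i]$ give the differentials $d$ of the {\it weight complex} $t(M)$. So we number complexes homologically; our $t_i(M)$ is the object $M^{-i}$ of \cite{bkw}. A morphism $g$ yields a chain map $t(g)=(t_i(g))$, which is well defined up to chain maps of the form $dh+jd$. We write $t(g)=0$ if $t(g)$ has this form. See \S1.3 of \cite{bwcp} for the details.

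For an additive functor $F:\hw\to\au$, let $H_i^F(M)$ be the homology of the complex $F(t(M))$ in degree $i$. We will use the following description of {\it pure} functors; see \S2.1 of \cite{bwcp} and Theorem 2.4.2 of \cite{bkwn}.

\begin{pr}\label{ppure}
$H_i^F$ is a homological functor that annihilates $\cu_{w\le i-1}$ and $\cu_{w\ge i+1}$, and $H_i^F(A[i])\cong F(A)$ naturally in $A\in\obj\hw$. Every homological functor that annihilates these two classes is isomorphic to some $H_i^F$.
\end{pr}

Finally, $g:M\to N$ is said to {\it kill weights $m,\dots,n$} if the composition $w_{\le n}M\to M\to N\to w_{\ge m}N$ is zero. This does not depend on the choices \cite[Proposition 2.1.1]{bkw}.

\section{On killing weights modulo two-term objects}\label{smain}

In \S\ref{sone} we give our main definition and study it for a single weight. In \S\ref{sfil} we pass to arbitrary intervals and prove the first main theorem. In \S\ref{scons} we deduce its consequences and compare them with earlier results.

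\subsection{The case of a single weight}\label{sone}

Fix a sequence $S=(S_i)_{i\in\z}$ of arbitrary classes of $\hw$-morphisms. Put
$$\cp_i=\{\co(f)[i]:\ f\in S_i\},\qquad \cp=\bigcup_{i\in\z}\cp_i.$$
By Proposition \ref{pbw}(\ref{ifact}) and its dual, every element of $\cu_{[0,1]}$ is a cone of an $\hw$-morphism. So, up to isomorphism, $\cp_i$ can be any subclass of $\cu_{[i,i+1]}$. Let $\ce_i\subset\cu_{[i,i+1]}$ be the smallest extension-closed class containing $\cp_i$. For $i\in\z$ and $m\le n$ we put
\begin{gather*}
\uu_i=\cu_{w\le i-1}*\ce_{i-1}\subset\cu_{w\le i},\qquad \vv_i=\ce_i*\cu_{w\ge i+1}\subset\cu_{w\ge i},\\
\cx_{[m,n]}=\cu_{w\le m-1}*\ce_{m-1}*\ce_m*\dots*\ce_n*\cu_{w\ge n+1}.
\end{gather*}
Thus $\cx_{[i,i]}=\uu_i*\vv_i$.

\begin{lem}\label{lorder}
$\cx_{[m,n]}$ is the smallest extension-closed class that contains $\cp$, $\cu_{w\le m-1}$, and $\cu_{w\ge n+1}$.
\end{lem}
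\begin{proof}
It contains these classes, since $\cp_i\subset\cu_{w\le m-1}$ for $i\le m-2$ and $\cp_i\subset\cu_{w\ge n+1}$ for $i\ge n+1$. It remains to check that it is extension-closed. If a factor $\cy$ precedes a factor $\cy'$ in the definition of $\cx_{[m,n]}$, then $\cy\subset\cu_{w\le k}$ and $\cy'\subset\cu_{w\ge k}$ for some $k$. Hence $\cy\perp\cy'[1]$. So the elements of $\cy'*\cy$ are direct sums, and $\cy'*\cy\subset\cy*\cy'$. Since each factor is extension-closed, reordering the factors of $\cx_{[m,n]}*\cx_{[m,n]}$ gives the result.
\end{proof}

\begin{defi}\label{dkill}
1. An additive functor $F:\hw\to\au$ is {\it $i$-admissible} if $F(f)$ is an epimorphism for all $f\in S_i$ and a monomorphism for all $f\in S_{i-1}$.

2. A morphism $g$ {\it kills weight $i$ modulo $\cp$} if $H_i^F(g)=0$ for every $i$-admissible $F$. An object $M$ is {\it without weight $i$ modulo $\cp$} if $\id_M$ has this property.
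\end{defi}

This condition involves only the category $\hw$, the classes $S_{i-1}$ and $S_i$, and the chain map $t(g)$. The morphisms that satisfy it form a two-sided ideal.

\begin{pr}\label{pone}
Let $g\in\cu(M,N)$ and $i\in\z$.
\begin{enumerate}
\item\label{ione} $g$ kills weight $i$ modulo $\cp$ if and only if it factors through an element of $\uu_i*\vv_i$.
\item\label{icell} Suppose that $S_k=\{0\to B:\ B\in\obj\bu_k\}$ for all $k$, where the $\bu_k$ are full additive subcategories of $\hw$. Then $g$ kills weight $i$ modulo $\cp$ if and only if
\begin{equation}\label{ehom}
t_i(g)=dh+jd+b
\end{equation}
for some $h:t_i(M)\to t_{i+1}(N)$, some $j:t_{i-1}(M)\to t_i(N)$, and some $b$ that factors through an object of $\bu_i$.
\end{enumerate}
\end{pr}
\begin{proof}
1. For an $\hw$-morphism $f$ we have $H_i^F(\co(f)[i])\cong\cok F(f)$ and $H_i^F(\co(f)[i-1])\cong\ke F(f)$. So by Proposition \ref{ppure} the homological functors annihilating $\cx_{[i,i]}$ are, up to isomorphism, the functors $H_i^F$ with $i$-admissible $F$. Now apply Lemmas \ref{lorder} and \ref{lnull}.

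2. Here $F$ is $i$-admissible if and only if it annihilates $\bu_i$. Hence (\ref{ehom}) is sufficient. For the converse we argue as in Theorem 2.1 of \cite{barr}. Let $F(A)$ be the quotient of $\hw(t_i(M),A)$ by the subgroup of all $jd+b$, where $j\in\hw(t_{i-1}(M),A)$ and $b$ factors through $\bu_i$. This functor is $i$-admissible, and the class of the identity is a cycle in $F(t_i(M))$. Its image in $F(t_i(N))$ is the class of $t_i(g)$. This class is a boundary exactly when (\ref{ehom}) can be solved.
\end{proof}

In the situation of part \ref{icell} we will also say ``modulo $\bu_i$'' instead of ``modulo $\cp$''.

\subsection{Filtered objects and the main theorem}\label{sfil}

The first part of the following definition says what it means to be built out of $\cp$ in a range of weights. If $\cp$ consists of Moore spectra, it is a form of the homology decomposition of Eckmann and Hilton.

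\begin{defi}\label{dfil}
Let $J$ be an interval.

1. A {\it $\cp$-filtration of $E$ over $J$} consists of morphisms $x_i:X_i\to E$ for $i\in J$ and $a_i:X_i\to X_{i+1}$ for $i,i+1\in J$ such that
$$x_{i+1}a_i=x_i,\qquad \co(a_i)\in\ce_i,\qquad X_i\in\uu_i,\qquad \co(x_i)\in\vv_i.$$
If one exists, we say that $E$ is {\it $\cp$-filtered over $J$}.

2. Let $g_i:N_{i+1}\to N_i$, $i\in J$, be a chain of morphisms. We call $g:M\to N$ a {\it $J$-composition} of the $g_i$ if there are morphisms $s_i:M\to N_i$ and $r_i:N_i\to N$, for $i\in J\cup(J+1)$, such that $r_is_i=g$ for all these $i$, whereas $g_is_{i+1}=s_i$ and $r_ig_i=r_{i+1}$ for $i\in J$.
\end{defi}

\begin{rema}\label{rfil}
\begin{enumerate}
\item\label{iprop} Suppose that $x_{i+1}a_i=x_i$ and $\co(a_i)\in\ce_i$. Then $X_{i+1}\in X_i*\ce_i$, and $\co(x_i)\in\ce_i*\co(x_{i+1})$ by the octahedral axiom. So $X_i\in\cu_{w\le i}$ implies $X_{i+1}\in\uu_{i+1}$, and $\co(x_{i+1})\in\cu_{w\ge i+1}$ implies $\co(x_i)\in\vv_i$.

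\item\label{ifin} Let $J=[m,n]$ be finite. Since $\cx_{[m,n]}=\uu_m*\ce_m*\dots*\ce_{n-1}*\vv_n$, the previous part shows that $E$ is $\cp$-filtered over $J$ if and only if $E\in\cx_{[m,n]}$. A $J$-composition is a morphism of the form $r_m g_m\cdots g_n s_{n+1}$. If the $g_i$ are only required to lie in given ideals, the outer factors can be absorbed into $g_m$ and $g_n$.

\item\label{idual} Fix distinguished triangles $X_i\to E\to Y_i$. By the octahedral axiom, a morphism $X_i\to X_{i+1}$ over $E$ with cone $Z$ exists if and only if there is a morphism $Y_i\to Y_{i+1}$ under $E$ with cone $Z[1]$. Hence the property of being $\cp$-filtered is self-dual. On passing to $\cu^{op}$, the roles of $J$, $\ce_i$, $\uu_i$, and $\vv_i$ are played by $-J$, $\ce_{-i-1}$, $\vv_{-i}$, and $\uu_{-i}$. Definition \ref{dkill}(2) is self-dual in the same sense, by Proposition \ref{pone}(\ref{ione}).

\item\label{itower} In the situation of Proposition \ref{pone}(\ref{icell}) we have $\ce_i=\obj\bu_i[i]$ up to isomorphism, and $\uu_i=\cu_{w\le i-1}$. So a $\cp$-filtration over $\z$ is a weight Postnikov tower whose $i$th term lies in $\bu_i$ for all $i$.
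\end{enumerate}
\end{rema}

\begin{theo}\label{tmain}
Let $J$ be an interval. If $J$ is unbounded above, assume that $\cu$ has countable products. If $J$ is unbounded below, assume that $\cu$ has countable coproducts.

I. For a morphism $g:M\to N$ the following conditions are equivalent.
\begin{enumerate}
\item\label{im1} $g$ factors through an object that is $\cp$-filtered over $J$.
\item\label{im2} $g$ is a $J$-composition of morphisms $g_i$ such that $g_i$ kills weight $i$ modulo $\cp$ for every $i\in J$.
\end{enumerate}
If $J=[m,n]$ is finite, they are also equivalent to the following one.
\begin{enumerate}\setcounter{enumi}{2}
\item\label{im3} $H(g)=0$ for every homological functor $H$ that annihilates $\cp$, $\cu_{w\le m-1}$, and $\cu_{w\ge n+1}$.
\end{enumerate}

II. An object $M$ is a retract of an object that is $\cp$-filtered over $J$ if and only if $M$ is without weight $i$ modulo $\cp$ for every $i\in J$.
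\end{theo}

The proof rests on two lemmas. The first one enlarges the range of a filtration by one step without changing the part already constructed.

\begin{lem}\label{lstep}
Let $(X_i,x_i,a_i)$ be a $\cp$-filtration of $E$ over an interval $I$ with largest element $n$. Let $u:K\to E$ kill weight $n+1$ modulo $\cp$. Then $u$ factors as $K\xrightarrow{u'}E'\xrightarrow{p}E$, where $E'$ has a $\cp$-filtration $(X_i,x'_i,a_i)$ over $I\cup\{n+1\}$ that extends the given chain $(X_i,a_i)$ and satisfies $px'_i=x_i$ for $i\in I$.
\end{lem}
\begin{proof}
By Proposition \ref{pone}(\ref{ione}) we may assume that $K\in\uu_{n+1}*\vv_{n+1}$. So there is a distinguished triangle $A\to K\to V$ with $A\in\cu_{w\le n}$ and $V\in\ce_n*\vv_{n+1}$. Since $Y=\co(x_n)$ lies in $\vv_n$, there is also a distinguished triangle $Z\to Y\to B$ with $Z\in\ce_n$ and $B\in\cu_{w\ge n+1}$.

As $A\perp B$, the composition $K\to E\to Y\to B$ factors through $V$. By Lemma \ref{lpull}, the composition $K\to E\to Y$ factors through an object
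$$Y'\in Z*V\subset\ce_n*\ce_n*\vv_{n+1}=\ce_n*\vv_{n+1}.$$
Apply Lemma \ref{lpull} again, now to the triangle $X_n\to E\to Y$. We obtain a factorization $u=pu'$ through an object $E'$, and a morphism $x'_n:X_n\to E'$ with cone $Y'$ such that $px'_n=x_n$.

By the octahedral axiom, $x'_n$ factors as $X_n\xrightarrow{a_n}X_{n+1}\xrightarrow{x'_{n+1}}E'$ with $\co(a_n)\in\ce_n$ and $\co(x'_{n+1})\in\vv_{n+1}$. For $i<n$ in $I$ put $x'_i=x'_na_{n-1}\cdots a_i$. The remaining conditions of Definition \ref{dfil}(1) follow from Remark \ref{rfil}(\ref{iprop}).
\end{proof}

The second lemma passes to the limit. It uses homotopy limits in the sense of \cite{bn}.

\begin{lem}\label{llim}
Let $J$ be an interval and $k\in J$. If $J$ is unbounded above, assume that $\cu$ has countable products. Let $E$ be $\cp$-filtered over $J\cap(-\infty,k]$, and consider morphisms $M\xrightarrow{s_{k+1}}N_{k+1}\xrightarrow{u}E$. Suppose that for every $i\in J$ with $i>k$ we are given morphisms $g_i:N_{i+1}\to N_i$ and $s_{i+1}:M\to N_{i+1}$ such that $g_is_{i+1}=s_i$ and $g_i$ kills weight $i$ modulo $\cp$. Then $us_{k+1}$ factors through an object that is $\cp$-filtered over $J$.
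\end{lem}
\begin{proof}
Put $E_k=E$ and $u_k=u$. Suppose that $u_n:N_{n+1}\to E_n$ has been constructed and $n+1\in J$. Applying Lemma \ref{lstep} to $u_ng_{n+1}$ we obtain
$$u_{n+1}:N_{n+2}\to E_{n+1},\qquad p_n:E_{n+1}\to E_n,\qquad p_nu_{n+1}=u_ng_{n+1}.$$
This procedure gives a single chain $(X_i,a_i)$ indexed by $J$, and $\cp$-filtrations $x_i^n:X_i\to E_n$ over $J\cap(-\infty,n]$ with $p_nx_i^{n+1}=x_i^n$. The morphisms $\sigma_n=u_ns_{n+1}$ satisfy $p_n\sigma_{n+1}=\sigma_n$. If $J$ has a largest element $n$, then $\sigma_k$ factors through $E_n$, and we are done.

Otherwise, choose a distinguished triangle
$$E_\infty\to\prod_{n\ge k}E_n\xrightarrow{\ \id-(p_n)\ }\prod_{n\ge k}E_n\to E_\infty[1].$$
For every object $A$ it gives an exact sequence
\begin{equation}\label{emil}
0\to{\varprojlim}^1\cu(A[1],E_n)\to\cu(A,E_\infty)\to\varprojlim\cu(A,E_n)\to0.
\end{equation}
In particular, $\sigma_k$ factors through $E_\infty$. We prove that $E_\infty$ is $\cp$-filtered over $J$.

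Let $n\ge k$ and $A\in\cu_{w\le n-2}$. For $l\ge n$ the cones of $x_l^l$ and $a_l$ belong to $\cu_{w\ge n}$, so $\cu(A,-)$ sends these morphisms to bijections. Since $p_lx_{l+1}^{l+1}a_l=x_l^l$, the same holds for $p_l$. Likewise, the tower $\cu(A[1],E_l)$ is eventually constant, so its ${\varprojlim}^1$ vanishes. Hence (\ref{emil}) gives bijections
\begin{equation}\label{ebij}
\cu(A,E_\infty)\cong\varprojlim_l\cu(A,E_l)\cong\cu(A,E_n)\cong\cu(A,X_n).
\end{equation}
This applies to $A=X_i$ if $n$ is large. So the compatible family $(x_i^l)_l$ determines a unique morphism $x_i:X_i\to E_\infty$. By uniqueness, $x_{i+1}a_i=x_i$.

By (\ref{ebij}), the map $\cu(A,x_n)$ is bijective for all $A\in\cu_{w\le n-2}$. Using this for $A$ and for $A[-1]$ we get $A\perp\co(x_n)$. Thus $\co(x_n)\in\cu_{w\ge n-1}$ for all $n\ge k$, by Proposition \ref{pbw}(\ref{iort}). Since $\co(x_n)\in\ce_n*\co(x_{n+1})$, we even have $\co(x_n)\in\cu_{w\ge n}$ for these $n$. Remark \ref{rfil}(\ref{iprop}) now gives $\co(x_i)\in\vv_i$ for all $i\in J$.
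\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
I. Suppose that $g$ factors through an object $E$ that is $\cp$-filtered over $J$. Then $E\in\uu_i*\vv_i$ for all $i\in J$. By Proposition \ref{pone}(\ref{ione}), condition \ref{im2} holds with $N_i=E$ and $g_i=\id_E$.

Conversely, assume condition \ref{im2} and adopt the notation of Definition \ref{dfil}(2). Fix $k\in J$. By Proposition \ref{pone}(\ref{ione}), $g_k$ factors as $N_{k+1}\xrightarrow{u}E\to N_k$, where $E$ is $\cp$-filtered over $\{k\}$. Apply Lemma \ref{llim} to the interval $J^+=J\cap[k,+\infty)$. It shows that $s_k=g_ks_{k+1}$ factors as $M\to E^+\xrightarrow{v}N_k$, where $E^+$ is $\cp$-filtered over $J^+$.

Now apply the dual of Lemma \ref{llim} (see Remark \ref{rfil}(\ref{idual})) to the interval $J$, the morphisms $E^+\xrightarrow{v}N_k\xrightarrow{r_k}N$, and the morphisms $g_i$ and $r_i$ for $i<k$ in $J$. It shows that $r_kv$ factors through an object that is $\cp$-filtered over $J$. Hence so does $g=r_ks_k$.

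For a finite $J$, conditions \ref{im1} and \ref{im3} are equivalent by Remark \ref{rfil}(\ref{ifin}) and Lemmas \ref{lorder} and \ref{lnull}.

II. For the ``if'' part, apply assertion I with $g$ and all the $g_i$ equal to $\id_M$. The converse follows from Proposition \ref{pone}(\ref{ione}).
\end{proof}

\subsection{Detecting envelopes, and the case $\cp=\emptyset$}\label{scons}

Recall that the homotopy category $K(\hw)$ carries the {\it stupid} weight structure, whose weight decompositions are given by stupid truncations of complexes. Its heart is equivalent to $\kar(\hw)$; see \cite[Remark 1.2.3(1)]{bwcp}. Let $t(\cp)\subset\obj K(\hw)$ consist of the morphisms $f\in S_i$, $i\in\z$, viewed as complexes placed in degrees $i+1$ and $i$.

\begin{coro}\label{cenv}
Let $M\in\obj\cu$ and $m\le n$.
\begin{enumerate}
\item $M$ belongs to the envelope of $\cp\cup\cu_{w\le m-1}\cup\cu_{w\ge n+1}$ if and only if $t(M)$ belongs to the envelope of $t(\cp)\cup K(\hw)_{w\le m-1}\cup K(\hw)_{w\ge n+1}$.
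\item If $M$ is bounded, then it belongs to the envelope of $\cp$ if and only if $t(M)$ belongs to the envelope of $t(\cp)$.
\end{enumerate}
\end{coro}
\begin{proof}
1. A homological functor that annihilates a class also annihilates its envelope. Together with Theorem \ref{tmain}(II), this shows that the condition on $M$ is equivalent to the vanishing of $H_i^F(M)$ for all $i\in[m,n]$ and all $i$-admissible $F$. The same argument applies in $K(\hw)$, where a complex is its own weight complex up to the signs of the differentials. Additive functors $\hw\to\au$ extend essentially uniquely to $\kar(\hw)$, so the two vanishing conditions coincide.

2. Choose $m\le n$ with $M\in\cu_{[m,n]}$. Suppose that $M$ lies in the envelope considered in part 1. By Theorem \ref{tmain}, $\id_M$ factors through an element of $\cu_{w\le m-1}*Z*\cu_{w\ge n+1}$ for some $Z\in\ce_{m-1}*\dots*\ce_n$. Since $M\perp\cu_{w\ge n+1}$, it factors through an element of $\cu_{w\le m-1}*Z$. Since $\cu_{w\le m-1}\perp M$, it factors through $Z$. So $M$ lies in that envelope if and only if it lies in the envelope of $\cp$. The same holds for $t(M)$, and we conclude by part 1.
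\end{proof}

\begin{coro}\label{ckill}
Let $g\in\cu(M,N)$.

I. For $m\le n$ the following conditions are equivalent.
\begin{enumerate}
\item $g$ kills weights $m,\dots,n$.
\item $g$ factors through an element of $\cu_{w\le m-1}*\cu_{w\ge n+1}$.
\item $g=g_m\circ g_{m+1}\circ\dots\circ g_n$, where $t_i(g_i)$ has the form $dh+jd$ for each $i$.
\end{enumerate}

II. Assume that $\cu$ has countable products and coproducts. Then $g$ factors through an element of $(\bigcap_i\cu_{w\le i})*(\bigcap_i\cu_{w\ge i})$ if and only if $g$ is a $\z$-composition of morphisms $g_i$ with $t(g_i)=0$.
\end{coro}
\begin{proof}
We use Proposition \ref{pone}(\ref{icell}) with all $\bu_i=0$; so all the $\ce_i$ consist of zero objects.

I. Conditions 2 and 3 are equivalent by Theorem \ref{tmain}, and condition 2 implies condition 1 by orthogonality. Under condition 1, the composition $M\to N\to w_{\ge m}N$ factors through $w_{\ge n+1}M$. Then Lemma \ref{lpull} shows that $g$ factors through an element of $w_{\le m-1}N*w_{\ge n+1}M$.

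II. In a $\cp$-filtration over $\z$ all the $a_i$ are invertible. So the class in question consists precisely of the objects that are $\cp$-filtered over $\z$. These objects have zero weight complexes, which gives the ``only if'' part. The converse follows from Theorem \ref{tmain}.
\end{proof}

\begin{rema}
1. The implication $3\Rightarrow1$ in part I is due to Bondarko; see Theorem 2.2.1(3) and Proposition 2.3.1(1) of \cite{bkw}. As noted there, it resembles the product formula for projective classes \cite[Proposition 3.3]{chr}. The implication $1\Rightarrow2$ settles the question raised in Remark 2.2.5 of \cite{bv}, in particular for finite spectra.

2. Take the stable homotopy category $SH$ with the spherical weight structure. There $g$ kills weight $i$ if and only if $H^i(g;\Gamma)=0$ for all abelian groups $\Gamma$ (see \cite{bkwn}), and the class in part II consists of the $H\z$-acyclic spectra \cite[Proposition 2.4.3(5)]{bkw}. So Theorem \ref{tmain} shows that a map of spectra factors through an acyclic spectrum if and only if it is a $\z$-composition of maps that vanish on ordinary cohomology with all coefficients.
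\end{rema}

\section{On towers with prescribed terms, and counterexamples}\label{stow}

Theorem \ref{tmain}(II) describes objects only up to retracts. In \S\ref{sobs} we find the obstruction to prescribing one term of a weight Postnikov tower of the object itself. In \S\ref{sglue} we prescribe all the terms at once. In \S\ref{sex} we show that the hypotheses of our theorems are needed.

All the subcategories $\bu,\bu_i\subset\hw$ in this section are full, additive, and retraction-closed in $\hw$.

\subsection{An obstruction in $K_0$}\label{sobs}

Fix $\bu\subset\hw$. For $\cu$-morphisms we write $u\equiv v$ if $u-v$ factors through an object of $\bu$. Let $\hw/\bu$ be the corresponding quotient of $\hw$, and put
$$\widetilde K_0(\hw/\bu)=\cok\bigl(K_0(\hw/\bu)\to K_0(\kar(\hw/\bu))\bigr).$$
Here $K_0$ is the Grothendieck group with respect to direct sums. For $Y\in\obj\cu$, let $\Phi(Y)$ be the contravariant functor $A\mapsto\cu(A,Y)/{\equiv}$ on $\hw/\bu$. We identify $\kar(\hw/\bu)$ with the category of retracts of the representable functors $\Phi(A)$, $A\in\obj\hw$.

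We will work with $(-1)$-weight decompositions
\begin{equation}\label{ecut}
X\xrightarrow{x}M\xrightarrow{y}Y\xrightarrow{\delta}X[1].
\end{equation}
To {\it stabilize} (\ref{ecut}) by $A\in\obj\hw$ means to add to it the triangle $A[-1]\to0\to A\xrightarrow{\id}A$. The result is again a $(-1)$-weight decomposition of $M$.

\begin{lem}\label{lphi}
\begin{enumerate}
\item\label{ip1} An object $Y\in\cu_{w\ge0}$ belongs to $\bu*\cu_{w\ge1}$ if and only if $\Phi(Y)=0$.
\item\label{ip2} Let $X'\xrightarrow{x'}M\to Y'$ be a second decomposition of the form (\ref{ecut}). Then $Y\oplus A\cong Y'\oplus A'$ for some $A,A'\in\obj\hw$.
\item\label{ip3} Let $M$ be without weight $0$ modulo $\bu$. Then for any decomposition (\ref{ecut}) there is $\gamma:X[1]\to Y$ such that $\Phi(\gamma\delta)$ is the identity. Moreover, $\Phi(Y)$ belongs to $\kar(\hw/\bu)$.
\end{enumerate}
\end{lem}
\begin{proof}
1. The ``only if'' part follows from orthogonality. If $\Phi(Y)=0$, then $w_{\le0}Y\to Y$ factors through some $b:B\to Y$ with $B\in\obj\bu$. Let $W\in\cu_{w\le0}$. The map $\cu(W,b)$ is surjective by Proposition \ref{pbw}(\ref{ifact}), and $W\perp B[1]$. Hence $W\perp\co(b)$, and so $\co(b)\in\cu_{w\ge1}$.

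2. This is a form of Schanuel's lemma. Choose $f:X\to X'$ and $f':X'\to X$ over $M$. Put $A=w_{\le0}Y'$, and let $a$ be the composition $A[-1]\to Y'[-1]\to X'$. Since $x'(\id-ff')=0$, the morphism $\id-ff'$ factors through $Y'[-1]\to X'$. By Proposition \ref{pbw}(\ref{ifact}) it factors through $a$. Thus $(f,a):X\oplus A[-1]\to X'$ is a split epimorphism; let $A'[-1]$ be its kernel. The resulting isomorphism $X\oplus A[-1]\cong X'\oplus A'[-1]$ identifies the morphisms $(x,0)$ and $(x',0)$ to $M$. Taking cones gives $Y\oplus A\cong Y'\oplus A'$. Finally, $A'$ is a retract both of $X[1]\oplus A$ and of $Y\oplus A$, so it lies in $\hw$.

3. By Proposition \ref{pone}(\ref{ione}), $M$ is a retract of an object $E$ that has a $(-1)$-weight decomposition $X_E\to E\to Y_E$ with $Y_E\in\bu*\cu_{w\ge1}$. Extend the morphisms $M\to E\to M$ to morphisms of weight decompositions. The composition $\varphi:Y\to Y_E\to Y$ satisfies $\varphi y=y$, and $\Phi(\varphi)=0$ by part \ref{ip1}. Hence $\id_Y-\varphi=\gamma\delta$ for some $\gamma$, and $\Phi(\gamma\delta)$ is the identity. Since $\gamma$ factors through $w_{\le0}Y$, the functor $\Phi(Y)$ is a retract of $\Phi(w_{\le0}Y)$.
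\end{proof}

\begin{defi}
Let $M$ be without weight $0$ modulo $\bu$. We define $o_{\bu}(M)\in\widetilde K_0(\hw/\bu)$ as the class of $\Phi(Y)$, for any decomposition (\ref{ecut}). By Lemma \ref{lphi} this class is defined and does not depend on the choice.
\end{defi}

\begin{rema}\label{rcok}
The class $o_{\bu}(M)$ can be read off from any weight Postnikov tower: it is the class of the cokernel of $d:t_1(M)\to t_0(M)$ in $\kar(\hw/\bu)$. To see this, use the notation of \S\ref{sws}, and let $u:X_1\to t_0(M)$ be the canonical morphism. The octahedral axiom gives a distinguished triangle
\begin{equation}\label{eoct}
Y_1[-1]\xrightarrow{\partial}t_0(M)\xrightarrow{v}Y_0\to Y_1,
\end{equation}
where $\partial$ is, up to sign, the composition $Y_1[-1]\to X_1\xrightarrow{u}t_0(M)$. Let $A\in\obj\hw$. Then $\cu(A,Y_0)$ is the cokernel of $\cu(A,\partial)$. The image of $\cu(A,Y_1[-1])$ in $\cu(A,X_1)$ is the kernel of the map to $\cu(A,M)$. The image of $\cu(A,t_1(M))$ is the kernel of the map to $\cu(A,X_2)$. These kernels agree, because $A\perp Y_2[-1]$. Hence $\cu(A,Y_0)=\cok\cu(A,d)$. As the morphisms from objects of $\bu$ to $Y_0$ lift to $t_0(M)$, we obtain $\Phi(Y_0)=\cok\Phi(d)$.
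\end{rema}

\begin{pr}\label{pobs}
\begin{enumerate}
\item\label{io1} An object $M$ belongs to $\cu_{w\le-1}*\bu*\cu_{w\ge1}$ if and only if it is without weight $0$ modulo $\bu$ and $o_{\bu}(M)=0$.
\item\label{io2} Every element of $\widetilde K_0(\hw/\bu)$ equals $o_{\bu}(M)$ for some $M\in\cu_{[-1,1]}$ that is without weight $0$ modulo $\bu$.
\end{enumerate}
\end{pr}
\begin{proof}
1. The conditions are necessary by Proposition \ref{pone}(\ref{ione}) and Lemma \ref{lphi}(\ref{ip1}). Assume that they hold, and choose a decomposition (\ref{ecut}). Every object of $\kar(\hw/\bu)$ is a direct summand of a representable functor. So the equality $o_{\bu}(M)=0$ gives an isomorphism $\Phi(Y)\oplus\Phi(A_1)\cong\Phi(A)$ with $A_1,A\in\obj\hw$. Stabilize (\ref{ecut}) by $A_1$. By the Yoneda lemma, there is now a morphism $\alpha:A\to Y$ such that $\Phi(\alpha)$ is invertible.

Take $\gamma$ as in Lemma \ref{lphi}(\ref{ip3}). It factors through an object of $\hw$, and $\Phi(\alpha)$ is surjective. Hence $\gamma\equiv\alpha\rho$ for some $\rho:X[1]\to A$. Then $\alpha\rho\delta\alpha\equiv\gamma\delta\alpha\equiv\alpha$, and the injectivity of $\Phi(\alpha)$ gives $\rho\delta\alpha\equiv\id_A$. Write
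$$\id_A=\rho\delta\alpha+\beta'\beta,\qquad \beta:A\to B,\quad \beta':B\to A,\quad B\in\obj\bu.$$
Stabilize the decomposition by $B$, and replace $\alpha$ and $\rho$ by $(\alpha,\beta)$ and $(\rho,\beta')$. Then $\Phi(\alpha)$ is still invertible, and now $\rho\delta\alpha=\id_A$.

It follows that $Y\cong A\oplus Y'$, where $Y'$ is the kernel of $\rho\delta$, and that $\Phi(Y')=0$. Since $\rho\delta y=0$, we have $y=(0,y')$ for some $y':M\to Y'$. Therefore $\co(y')[-1]$ is a retract of $X$, and so it lies in $\cu_{w\le-1}$. By Lemma \ref{lphi}(\ref{ip1}) we have $Y'\in\bu*\cu_{w\ge1}$, as required.

2. The images of complementary idempotents have opposite classes in $\widetilde K_0(\hw/\bu)$. So every element of this group is the class of the image of a single idempotent. Lift this idempotent to an endomorphism $e$ of some $A\in\obj\hw$, and write $e-e^2=\beta'\beta$ with $\beta:A\to B$ and $B\in\obj\bu$. We obtain a complex
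$$A\xrightarrow{\ d_1=(\id-e,\ \beta)\ }A\oplus B\xrightarrow{\ d_0=(e,\ -\beta')\ }A.$$
Since $d_0d_1=0$, the morphism $d_1$ lifts to $A\to\co(d_0)[-1]$. Let $M$ be a cone of this lift. The chain $A[-1]\to\co(d_0)[-1]\to M$ gives a weight Postnikov tower. Up to signs, its weight complex is the displayed one, placed in degrees $1,0,-1$. Modulo $\bu$ the differentials become $\id-e$ and $e$. The assertion follows from Proposition \ref{pone}(\ref{icell}) and Remark \ref{rcok}.
\end{proof}

\subsection{Prescribing all the terms of a tower}\label{sglue}

Given subcategories $\bu_i\subset\hw$, we put $o_i(M)=o_{\bu_i}(M[-i])$ whenever $M$ is without weight $i$ modulo $\bu_i$. Recall that the latter condition means that the identity of $t_i(M)$ has the form $dh+jd$ in $\hw/\bu_i$.

\begin{theo}\label{ttower}
Assume that for every $i\in\z$ one of the categories $\bu_{i-1}$ and $\bu_i$ contains the other. Then for any $M\in\obj\cu$ the following conditions are equivalent.
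\begin{enumerate}
\item $M$ has a weight Postnikov tower with $t_i(M)\in\obj\bu_i$ for all $i\in\z$.
\item $M\in\cu_{w\le i-1}*\bu_i[i]*\cu_{w\ge i+1}$ for every $i\in\z$.
\item For every $i\in\z$, the object $M$ is without weight $i$ modulo $\bu_i$ and $o_i(M)=0$.
\end{enumerate}
\end{theo}
\begin{proof}
Conditions 2 and 3 are equivalent by Proposition \ref{pobs}(\ref{io1}), and condition 1 clearly implies condition 2. Assume condition 2. We first find, for each $i$ separately, an $(i-1)$-weight decomposition $X_i\to M\to Y_i$ with
\begin{equation}\label{eboth}
X_i\in\cu_{w\le i-2}*\bu_{i-1}[i-1]\quad\text{and}\quad Y_i\in\bu_i[i]*\cu_{w\ge i+1}.
\end{equation}
After a shift we may take $i=0$. Both condition 2 and (\ref{eboth}) are self-dual, so we may also assume that $\bu_{-1}\subset\bu_0$. Condition 2 for the index $-1$ gives a decomposition (\ref{ecut}) with $X[1]\in\cu_{w\le-1}*\bu_{-1}$. Apply Lemma \ref{lphi}(\ref{ip3}) to it with $\bu=\bu_0$. Since $\cu_{w\le-1}\perp Y$, the morphism $\gamma$ factors through an object of $\bu_{-1}\subset\bu_0$. Hence $\Phi(Y)=0$, and Lemma \ref{lphi}(\ref{ip1}) gives $Y\in\bu_0*\cu_{w\ge1}$. This proves (\ref{eboth}).

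These decompositions define a weight Postnikov tower. We check that $T=t_0(M)$ lies in $\bu=\bu_0$; the other terms are treated by shifting. By (\ref{eboth}) and orthogonality, both $u:X_1\to T$ and the morphism $v:T\to Y_0$ of (\ref{eoct}) factor through $\bu$. In particular, $\partial\equiv0$. Write $v=b\beta$, where $\beta:T\to B$ and $B\in\obj\bu$. Since $B\perp Y_1$, we have $b=v\beta'$ for some $\beta':B\to T$. Then $v(\id_T-\beta'\beta)=0$, so $\id_T-\beta'\beta$ factors through $\partial$. Thus $\id_T\equiv0$, that is, $T$ is a retract of an object of $\bu$.
\end{proof}

\begin{rema}
Let $W\subset\z$ be any set. Take $\bu_i=0$ for $i\in W$ and $\bu_i=\hw$ otherwise. The theorem says that $M$ has a tower with no terms in degrees from $W$ if and only if, for each $i\in W$, the morphism $\id_M$ kills weight $i$ and $o_i(M)\in\widetilde K_0(\hw)$ vanishes. If $\hw$ is Karoubian, the obstruction group is zero. Then $W=[m,n]$ recovers Theorem 2.2.1(8) of \cite{bkw}, whereas infinite intervals recover Theorem 2.3.4(II) of that paper.

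Conversely, if $\widetilde K_0(\hw)=0$, then every object of $\kar(\hw)$ is the complement of a split monomorphism in $\hw$. Such complements exist in $\cu$ and lie in $\hw$. So Proposition \ref{pobs} shows that in {\it every} category with a non-Karoubian heart there is an object without weight $0$ that has no decomposition avoiding this weight. Two examples of this were given in \S3.2 of \cite{bkw}.
\end{rema}

We now turn to compactly generated categories. Assume that $\cu$ has coproducts and is generated by a set $\cg$ of compact objects with $\cg\perp\cg[i]$ for $i>0$. Then $\cu$ has products \cite[Proposition 8.4.6]{nee}. It also has a weight structure whose heart consists of the retracts of coproducts of elements of $\cg$; see \cite[Theorem 4.5.2]{bws}. By a {\it $\cg$-module} we mean an additive contravariant functor from the full subcategory $\cg$ to abelian groups. Restricting representable functors to $\cg$ identifies $\hw$ with the category of projective $\cg$-modules. For a $\cg$-module $\Gamma$, let $H^i(M;\Gamma)$ be the $i$th cohomology of the complex $\operatorname{Hom}(t(M),\Gamma)$.

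\begin{coro}\label{cbred}
In this setting, take arbitrary subsets $\cf_i\subset\cg$, and let $\bu_i$ consist of the retracts of coproducts of elements of $\cf_i$. For any $M\in\obj\cu$ the following conditions are equivalent.
\begin{enumerate}
\item $H^i(M;\Gamma)=0$ for every $i$ and every $\cg$-module $\Gamma$ that vanishes on $\cf_i$.
\item $M$ is a retract of an object that has a weight Postnikov tower with $i$th term in $\bu_i$ for all $i$.
\end{enumerate}
If any two neighbouring sets $\cf_{i-1}$ and $\cf_i$ are comparable, these conditions hold if and only if $M$ itself has such a tower.
\end{coro}
\begin{proof}
We show that condition 1 for a given $i$ means that $M$ is without weight $i$ modulo $\bu_i$. Suppose that $\id=dh+jd+b$ as in (\ref{ehom}), and that $\Gamma$ vanishes on $\cf_i$. Then every cocycle $c:t_i(M)\to\Gamma$ equals the coboundary $cjd$.

Conversely, let $B\to t_i(M)$ be the sum of all morphisms from elements of $\cf_i$ to $t_i(M)$. Let $c:t_i(M)\to\Gamma$ be the cokernel of $t_{i+1}(M)\oplus B\to t_i(M)$ in $\cg$-modules. Then $\Gamma$ vanishes on $\cf_i$ and $c$ is a cocycle, so $c=c'd$ by condition 1. By projectivity, $c'=cj$ for some $j$, and $\id-jd$ lifts to $t_{i+1}(M)\oplus B$. This gives (\ref{ehom}).

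The equivalence now follows from Theorem \ref{tmain}(II) and Remark \ref{rfil}(\ref{itower}). Next, the functor $\Sigma:A\mapsto\coprod_{\mathbb N}A$ preserves $\hw$ and $\bu_i$, and $\id\oplus\Sigma\cong\Sigma$. Hence $K_0(\kar(\hw/\bu_i))=0$, and the last assertion follows from Theorem \ref{ttower}.
\end{proof}

For example, let $\cu$ be the equivariant stable homotopy category of a compact Lie group $G$, and let $\cg$ consist of the suspension spectra of the orbits $G/H$. Then $\cg$-modules are Mackey functors, and $H^i(-;\Gamma)$ is Bredon cohomology; see \S4 of \cite{bwcp}. So the corollary determines when the isotropy of the cells of a $G$-spectrum can be prescribed in each dimension. The spectrum need not be bounded below.

\subsection{Some counterexamples}\label{sex}

For the first two examples, let $L$ be a field, and let $R=L[x]$ be the associative differential graded algebra with zero differential and $x$ of homological degree $1$. Let $\cu$ be the derived category of perfect right $R$-modules. Since $R\perp R[i]$ for $i>0$, there is a weight structure for which $\cu_{w\le0}$ and $\cu_{w\ge0}$ are the envelopes of $\{R[i]\}_{i\le0}$ and $\{R[i]\}_{i\ge0}$; see \cite[Theorem 4.3.2]{bws}.

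\subsubsection{Objects with three adjacent weights}

Put $P=\co(x:R[1]\to R)\in\cu_{[0,2]}$. Fix $n\ge1$ and let $\cp=\{P[i]:0\le i<n\}$. Denote by $\cy_{[a,b]}$ the envelope of $\cp\cup\cu_{w\le a-1}\cup\cu_{w\ge b+1}$.

We claim that $R\notin\cy_{[0,n]}$. Consider the module $D=R/x^{n+1}R$, with homogeneous components $D_i=\cu(R[i],D)$. The functor $\cu(-,D)$ annihilates $\cu_{w\le-1}$ and $\cu_{w\ge n+1}$. For $0\le i<n$, in the exact sequence
$$D_{i+1}\xrightarrow{\pm x}D_{i+2}\to\cu(P[i],D)\to D_i\xrightarrow{\pm x}D_{i+1}$$
the first map is surjective and the last one is injective. So this functor annihilates $\cp$ as well. It does not annihilate $R$, and the claim follows.

On the other hand, $t(P)$ has the term $R$ in degrees $0$ and $2$, and no other non-zero terms. So $t(R)$ is a retract of $t(P)$. Hence both parts of Corollary \ref{cenv} fail for this class $\cp$. Moreover, $R\in\cy_{[1,n]}$ trivially, and $R\in\cy_{[0,n-1]}$ because $R[i]\in R[i+1]*P[i]$. So for such classes the condition on an interval does not even follow from the conditions on all its proper subintervals.

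\subsubsection{The number and the order of the factors}

Let $(i_1,\dots,i_r)$ be a sequence of integers that does not contain $(m,m+1,\dots,n)$ as a subsequence. We construct morphisms $f_k$ killing weight $i_k$ such that $f_1\circ\dots\circ f_r$ does not kill weights $m,\dots,n$.

Start from $R[n]$ and read the sequence from right to left. If the current object is $R[j]$ and $i_k=j$, take $f_k=x:R[j]\to R[j-1]$. Otherwise take $f_k=\id_{R[j]}$. In both cases $f_k$ kills weight $i_k$. By our assumption the process ends at some $R[j]$ with $j\ge m$. The composition $\pm x^{n-j}$ is a non-zero morphism between elements of $\cu_{[m,n]}$, so it does not kill weights $m,\dots,n$. Thus the factors in Corollary \ref{ckill}(I.3) can be neither omitted nor reordered.

\subsubsection{Morphisms and infinite intervals}

For objects, the condition of Theorem \ref{tmain} can be checked on finite subintervals of $J$. For morphisms this is false, already for $\cp=\emptyset$ and $J=[0,+\infty)$. We use a universal phantom map, as in \cite{gm}.

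In $SH$ put $M=\Sigma^\infty\mathbb{RP}^\infty$ and $M^{(n)}=\Sigma^\infty\mathbb{RP}^n$ for $n\ge1$. Let $g:M\to\coprod_nM^{(n)}[1]$ be the connecting morphism of the telescope triangle. It vanishes on every $M^{(n)}=w_{\le n}M$, so it kills every finite range of weights.

If $g$ were zero, the map $\coprod_nM^{(n)}\to M$ would have a section. Some component $M\to M^{(n)}$ of it would be non-zero on $H_1(-;\z/2)$, and hence on $H^1(-;\z/2)$. This is impossible: the operations $Sq^{2^k}\cdots Sq^2Sq^1$ are all non-zero on $H^1(M;\z/2)$, but they vanish on $H^1(M^{(n)};\z/2)$ for large $k$. So $g\ne0$.

Since $\bigcap_iSH_{w\ge i}=0$, every object that is $\cp$-filtered over $J$ lies in $SH_{w\le-1}$. The target of $g$ lies in $SH_{w\ge0}$, so $g$ does not factor through such an object.

\subsubsection{Incomparable subcategories}

Let $\Lambda$ be the ring of integral $2\times2$ matrices whose lower left entry is even. Its rows $P=(\z,\z)$ and $Q=(2\z,\z)$ are projective right modules, and $P/Q$ has order $2$. Every homomorphism $P\to P$, $Q\to Q$, or $Q\to P$ is multiplication by an integer. So the cokernel of any map $Q^b\to P^a$ surjects onto $(\z/2)^a$. In particular,
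\begin{equation}\label{ethree}
\text{a cokernel of a map $Q^b\to P^a$ is never a non-zero $3$-group.}
\end{equation}
Let $\cu$ be the bounded homotopy category of finitely generated projective $\Lambda$-modules, with the stupid weight structure. Let $\bu_0$ and $\bu_1$ consist of the finite sums of copies of $P$ and of $Q$, respectively, and put $\bu_i=0$ for the other $i$. These categories are retraction-closed.

Since $Q/3Q\cong P/3P$, we have
$$M=\co(3:P\to P)\cong\co(3:Q\to Q).$$
These two presentations show that $M$ satisfies conditions 2 and 3 of Theorem \ref{ttower}. It does not satisfy condition 1, by (\ref{ethree}). So comparability is needed in that theorem, and retracts are needed in Theorem \ref{tmain}(II) even for a Karoubian $\cu$.

Furthermore, $P/3Q\cong P/3P\oplus P/Q$. Hence
$$\co(3:Q\to P)\cong M\oplus\co(1:Q\to P),$$
and both of these cones satisfy condition 1. Consequently, for these $\bu_i$ condition 1 cannot be characterized by adding to condition 3 the vanishing of any further obstructions that take values in abelian groups and are additive with respect to direct sums.

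\subsubsection{Products and coproducts}

Keep $\Lambda$, $P$, $Q$, and $M$ as above. Let $\cu$ now be the homotopy category of those complexes of finitely generated projective $\Lambda$-modules whose homology groups $H_i$ are finite $3$-groups for all large $i$. This category is triangulated and closed under stupid truncations, so it carries the stupid weight structure. Extend the categories $\bu_0$, $\bu_1$, and $\bu_2=0$ of the previous example $3$-periodically. Take $\cp$ as in Proposition \ref{pone}(\ref{icell}) and $J=[0,+\infty)$.

By the two presentations of $M$, the termwise sum $M'=\bigoplus_{j\ge0}M[3j]$ is without weight $i$ modulo $\bu_i$ for every $i$. Suppose that $M'$ is a retract of some $E\in\obj\cu$ that is $\cp$-filtered over $J$. Then $E$ has a weight complex with $t_i(E)\in\obj\bu_i$ for $i\ge0$. By Proposition \ref{ppure}, this complex computes the homology of $E$. So for $j\ge1$ the group $H_{3j}(E)$ is a cokernel of a map $Q^b\to P^a$. It contains $P/3P$, so by (\ref{ethree}) it is not a $3$-group. This contradicts the definition of $\cu$.

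Thus Theorem \ref{tmain} fails without the assumption on products. The opposite category shows the same for coproducts.

\end{document}
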